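\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tn}{\mathbb{T}^n}
\newcommand{\mC}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spann}{span}

\title[The iterated circuit criterion for vertical systems]
{A short proof of the iterated circuit criterion\\ for vertical systems}
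\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Checa and Kaihnsa described the generically consistent vertical systems by means
of iterated circuits and of $G$-spanning flags. We give a short, self-contained
proof of their theorem. Sufficiency is a comparison of leading monomials.
Necessity comes from sorting the terms of the system, at a solution, by absolute
value. The argument needs no Jacobians, no tropical varieties and no induction on
the system. It also yields their formula for the codimension of the set of
parameters that admit a solution.
\end{abstract}

\maketitle

\section{Introduction}

Whether Laurent polynomials with independent generic coefficients have a common
zero in the torus can be read from the dimensions of the Minkowski sums of their
Newton polytopes \cite[Theorem~11]{Kho16}. Checa and Kaihnsa \cite{CK26} recently
found the corresponding criterion for vertical systems, whose equations share
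their parameters. We derive that criterion from two elementary observations about
linear forms.

\subsection*{Vertical systems}
Fix a matrix $C\in\CC^{s\times m}$ of rank $s$ with columns $c_1,\dots,c_m$, and
a matrix $B\in\ZZ^{n\times m}$ with columns $b_1,\dots,b_m$. They define the
\emph{vertical system}
\[
F=C(u\star x^B)=\sum_{j=1}^m u_jx^{b_j}c_j
\]
in the variables $x\in\Tn=(\CC^*)^n$, with parameters $u\in\CC^m$. Write
$V(F_u)\subseteq\Tn$ for its zero set at a given $u$. The system is
\emph{generically consistent} if $V(F_u)$ is nonempty and of dimension $n-s$ for
all $u$ in some nonempty Zariski open subset of $\CC^m$.

Let $M(C)$ be the column matroid of $C$. An \emph{iterated circuit} of $M(C)$ is a
sequence $(\mC_1,\dots,\mC_k)$ of disjoint subsets of $[m]$, each with at least
two elements, in which every $\mC_i$ is a circuit of the contraction
$M(C)/(\mC_1\cup\dots\cup\mC_{i-1})$. In other words, the columns in $\mC_i$ are
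minimally dependent modulo the span of the columns in the earlier sets. For
$X\subseteq[m]$, let $\Delta_X$ be the convex hull of $\{b_j:j\in X\}$, and put
\[
\iota(F)\coloneqq\max\big\{\dim(\Delta_{\mC_1}+\dots+\Delta_{\mC_k}):
(\mC_1,\dots,\mC_k)\text{ is an iterated circuit of }M(C)\big\}.
\]

\subsection*{Earlier work}
The proof of the criterion in \cite{CK26} starts from the Jacobian test of Feliu,
Henriksson and Pascual-Escudero \cite[Theorem~3.7]{FHP25}. For sufficiency, it
isolates one coefficient of the maximal minors of the Jacobian. For necessity, it
proves by induction a vanishing lemma, related to zonotopal algebra, on higher
derivatives along circuit vectors. The lemma supplies a circuit whose contraction
is again generically consistent, and a second induction builds the iterated
circuit. The codimension formula \cite[Theorem~4.3]{CK26} takes a third induction.

There is also a tropical route. Dickenstein, Feichtner and Sturmfels tropicalized
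every variety parametrized by monomials in linear forms
\cite[Theorem~3.1]{DFS07}. Together with the Bieri--Groves theorem \cite{BG84} and
the description of tropical linear spaces by flags of flats \cite{AK06}, this
expresses the dimension of such a variety as a maximum of ranks over flags. For
$A$-discriminants the result is \cite[Corollary~4.5]{DFS07}. Cattani and
Dickenstein \cite{CD22} translated it into Esterov's iterated circuits
\cite{Est10} and into the non-splitting flags of \cite{CC07}. Similar tools give
the algebraic matroid of a Hadamard product of two linear spaces \cite{Ber22} and
the generic root count of a square vertical system \cite{FHH26}.

\subsection*{Main results}
We prove the main theorem of \cite{CK26} in full. The flags in (iii) are recalled
in Definition~\ref{def:flag}.

\begin{maintheorem}[{\cite[Theorem~A]{CK26}}]\label{thm:A}
For a vertical system $F=C(u\star x^B)$, the following are equivalent:
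\begin{enumerate}[label=(\roman*)]
\item $F$ is generically consistent.
\item Some iterated circuit $(\mC_1,\dots,\mC_k)$ of $M(C)$ has
$\dim(\Delta_{\mC_1}+\dots+\Delta_{\mC_k})=s$.
\item The dual matroid $M(C)^*$ has a $G$-spanning flag of length $m-s$.
\end{enumerate}
\end{maintheorem}

The idea is as follows. The parameters that admit a solution are those of the form
$u_j=w_jx^{-b_j}$ with $w\in\ker C$. A flag of flats of $M(C)^*$ cuts $[m]$ into
blocks, and (ii) and (iii) both say that for some flag the $m$ monomials
$y_ix^{-b_j}$, where $i$ is the block containing $j$, are multiplicatively
independent. If this holds, the $u_j$ are algebraically independent, because these
are their leading monomials in suitable coordinates $y$ on $\ker C$. Suppose it
fails. Sorting the entries of $w$ by size gives a flag on whose blocks they are
comparable, and a multiplicative relation for this flag gives a nonconstant
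Laurent monomial in $u$ that is bounded away from $0$ and $\infty$. As there are
finitely many flags, such $u$ are not dense.

The codimension formula needs no separate argument. Let $Z_F\subseteq\CC^m$ be the
Zariski closure of $\{u:V(F_u)\neq\varnothing\}$. Let $F_{(i)}$ be the vertical
system, with parameters $(u_j)_{j\ne i}$, obtained by reading the equation $F=0$
in the quotient $\CC^s/\CC c_i$.

\begin{maintheorem}[{\cite[Theorem~B]{CK26}}]\label{thm:B}
Suppose that $M(C)$ has no coloops.
\begin{enumerate}[label=(\roman*)]
\item $\codim Z_F=s-\iota(F)$.
\item When $F$ is not generically consistent, $Z_F$ is a hypersurface exactly when
some $F_{(i)}$ is generically consistent.
\end{enumerate}
\end{maintheorem}

Both theorems follow from Theorem~\ref{thm:key}. That statement could also be
deduced from the tropical results above, and our contribution is its direct proof.
The ingredients have known origins. The parametrization is the Horn--Kapranov
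uniformization \cite{Kap91}, with $C$ and $B$ no longer tied to each other.
Bounding a dimension from below by leading exponents is a standard device; see for
instance \cite{Dra08}. The use of $\log|u|$ goes back to Bergman \cite{Ber71}, and
Lemma~\ref{lem:greedy} is an archimedean form of one inclusion in \cite{AK06}. The
translations in Lemmas~\ref{lem:rank} and~\ref{lem:circuits} are essentially those
of \cite{CD22} and \cite[Proposition~2.4 and Theorem~3.5]{CK26}. We rely on none
of these results. The only theorem we quote is the textbook one on the fibres of a
dominant morphism.

\subsection*{Structure of the paper}
Section~\ref{sec:2} restates each condition of Theorem~\ref{thm:A} as an
independence property. Section~\ref{sec:3} contains the main argument and the
proof of Theorem~\ref{thm:A}. Section~\ref{sec:4} deduces Theorem~\ref{thm:B}.

We use the following notation:
\begin{enumerate}[label=(\roman*)]
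\item $[m]=\{1,\dots,m\}$ and $\ell=m-s$.
\item $e_1,\dots,e_\ell$ is the standard basis of $\ZZ^\ell$, and
$\langle v,v'\rangle=\sum_jv_jv'_j$.
\item $u\star x^B=(u_jx^{b_j})_j$ and $\log|u|=(\log|u_j|)_j$.
\end{enumerate}

\section{Vertical systems and flags of flats}\label{sec:2}

In this section, we express generic consistency as the algebraic independence of
$m$ functions, and the two combinatorial conditions as the linear independence of
$m$ vectors.

\subsection{Matroids and Gale duals}
Let $D\in\CC^{m\times\ell}$ be a matrix whose columns form a basis of $\ker C$.
Its rows $d_1,\dots,d_m$ represent the dual matroid $M(C)^*$, and $j$ is a
\emph{coloop} of $M(C)$ if $d_j=0$. By a \emph{flat} we always mean a flat of
$M(C)^*$, that is, a set $X\subseteq[m]$ that contains every $j$ with
$d_j\in\spann\{d_h:h\in X\}$. Its \emph{rank} is the dimension of this span.

Let $\overline B$ be the matrix $B$ with a row of ones added, and let
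$G\in\ZZ^{m\times q}$ be a matrix whose columns form a basis of $\ker\overline B$.
Its rows $g_1,\dots,g_m$ span $\RR^q$ and sum to zero.

\begin{definition}\label{def:flag}
A \emph{flag} $E$ (always of length $\ell$) is a chain
$\varnothing=E_0\subset E_1\subset\dots\subset E_\ell=[m]$ in which each $E_i$ is
a flat of rank $i$. Its \emph{blocks} are the sets $P_i=E_i\setminus E_{i-1}$, and
we put $\sigma_i=\sum_{j\in P_i}g_j$. The flag is \emph{$G$-spanning} if
$\sigma_1,\dots,\sigma_{\ell-1}$ span $\RR^q$.
\end{definition}

\subsection{The parameters that admit a solution}
Recall that if $f\colon X\to Y$ is a dominant morphism of irreducible complex
varieties, then over some nonempty Zariski open subset of $Y$ all fibres of $f$
are nonempty and of dimension $\dim X-\dim Y$
\cite[Chapter~I, \S8, Theorem~3]{Mum99}. A morphism to an affine space is dominant
precisely when its coordinates are algebraically independent. Consider
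\[
\Phi\colon\CC^\ell\times\Tn\longrightarrow\CC^m,\qquad
\Phi_j(y,x)=\langle d_j,y\rangle\,x^{-b_j}.
\]

\begin{lemma}\label{lem:param}
The image of $\Phi$ is $\{u:V(F_u)\ne\varnothing\}$, and $F$ is generically
consistent if and only if $\Phi$ is dominant.
\end{lemma}

\begin{proof}
We have $x\in V(F_u)$ if and only if $u\star x^B=Dy$ for some $y$, that is,
$u=\Phi(y,x)$. This $y$ is unique and depends linearly on $u\star x^B$, so
$V(F_u)\cong\Phi^{-1}(u)$. The claim follows, since $\ell+n-m=n-s$.
\end{proof}

\begin{remark}\label{rem:coloop}
If $j$ is a coloop, all three conditions of Theorem~\ref{thm:A} fail. Condition
(i) fails because $\Phi_j=0$, and (iii) fails because $\varnothing$ is not a flat.
Moreover, $c_j$ is outside the span of the other columns, so $j$ occurs in no
iterated circuit and
$\dim\sum_i\Delta_{\mC_i}\le\sum_i(|\mC_i|-1)
=\dim\spann\{c_h:h\in\bigcup_i\mC_i\}<s$.
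From now on we assume that all $d_j$ are nonzero.
\end{remark}

\subsection{The Cayley matrix of a flag}
For a flag $E$, let $A_E\in\ZZ^{(\ell+n)\times m}$ be the matrix whose $j$-th
column is $(e_i,-b_j)$ for $j\in P_i$. Thus
\begin{equation}\label{eq:kernel}
\ker A_E=\Big\{a\in\RR^m:\ Ba=0\text{ and }\sum_{j\in P_i}a_j=0
\text{ for all }i\Big\}.
\end{equation}

\begin{lemma}\label{lem:rank}
Every flag $E$ satisfies
$\rank A_E=\ell+\dim(\Delta_{P_1}+\dots+\Delta_{P_\ell})$. The flag is
$G$-spanning if and only if $\rank A_E=m$.
\end{lemma}

\begin{proof}
Pick $p_i\in P_i$ and subtract column $p_i$ from the other columns of its block.
This leaves the $\ell$ columns $(e_i,-b_{p_i})$ and the columns $(0,b_{p_i}-b_j)$,
which gives the formula.

By \eqref{eq:kernel}, $\ker A_E$ lies in $\ker\overline B$, and it consists of the
vectors $G\eta$ with $\langle\sigma_i,\eta\rangle=0$ for all $i$. So it is zero if
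and only if $\sigma_1,\dots,\sigma_\ell$ span $\RR^q$. As these vectors sum to
zero, the last one may be dropped.
\end{proof}

\begin{lemma}\label{lem:circuits}
The maximum of $\rank A_E$ over all flags $E$ is $\ell+\iota(F)$.
\end{lemma}

\begin{proof}
Let $X$ be a flat. The linear relations among the columns $(c_j)_{j\in X}$, modulo
the span of the remaining columns, are the vectors
$(\langle d_j,y\rangle)_{j\in X}$ with $y\in\CC^\ell$. Their zero sets are the
flats contained in $X$. Hence the circuits of $M(C)/([m]\setminus X)$ are the sets
$X\setminus X'$, where $X'\subset X$ is a flat of rank one less than $X$.

Removing the sets of an iterated circuit from $[m]$ one after another therefore
gives flats of ranks $\ell-1,\ell-2,\dots$, and this chain extends downwards to a
flag. So every iterated circuit is an initial segment of the sequence
$(P_\ell,\dots,P_1)$ of some flag.

Conversely, for any flag, each set in $(P_\ell,\dots,P_1)$ is a circuit of the
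contraction by the sets before it. A singleton in this sequence indexes a column
in the span of the earlier ones, and its polytope is a point. Deleting the
singletons thus leaves an iterated circuit whose Minkowski sum has the same
dimension. Now apply Lemma~\ref{lem:rank}.
\end{proof}

\section{Generic consistency, leading monomials and absolute values}\label{sec:3}

In this section, we match the algebraic independence of the functions $\Phi_j$
with the linear independence of the columns of the matrices $A_E$.

\subsection{The flag of a kernel vector}
The greedy algorithm groups the entries of a vector in $\ker C$ into blocks of
comparable size.

\begin{lemma}\label{lem:greedy}
There is a constant $K\ge1$ with the following property. For every
$w\in\ker C$ there are a flag $E$ and indices $p_i\in P_i$ such that
\[
|w_{p_i}|\le|w_j|\le K|w_{p_i}|\qquad\text{for all $i$ and all }j\in P_i.
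\]
\end{lemma}

\begin{proof}
Let $K$ bound the sum of the absolute values of the coordinates of any row of $D$
in any basis formed by rows of $D$. Starting from $E_0=\varnothing$, choose
$p_i\notin E_{i-1}$ with $|w_{p_i}|$ as small as possible, and let $E_i$ be the
flat spanned by $p_1,\dots,p_i$. This gives the first inequality, and also
$|w_{p_1}|\le\dots\le|w_{p_\ell}|$. For $j\in P_i$ we have
$d_j=\sum_{h\le i}\lambda_hd_{p_h}$ with $\sum_h|\lambda_h|\le K$. Since $w=Dy$
for some $y$, it follows that
$|w_j|=|\sum_{h\le i}\lambda_hw_{p_h}|\le K|w_{p_i}|$.
\end{proof}

\subsection{Algebraic and linear independence}
Only the case $J=[m]$ of the next theorem is needed for Theorem~\ref{thm:A}. The
general case has the same proof and gives Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:key}
For $J\subseteq[m]$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The functions $\Phi_j$ with $j\in J$ are algebraically independent over
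$\CC$.
\item For some flag $E$, the columns of $A_E$ indexed by $J$ are linearly
independent.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (ii) holds for $E$, and pick $p_i\in P_i$. After a linear change of
the coordinates $y$, we may assume that $d_{p_i}=e_i$. For $j\in P_i$, the form
$\langle d_j,y\rangle$ then involves only $y_1,\dots,y_i$, and it does involve
$y_i$ because $E_{i-1}$ is a flat. Order the Laurent monomials lexicographically,
with $y_\ell>\dots>y_1>x_1>\dots>x_n$. The leading monomial of $\Phi_j$ is
$y_ix^{-b_j}$, whose exponent is the $j$-th column of $A_E$. Leading exponents add
under multiplication, so by (ii) the products $\prod_{j\in J}\Phi_j^{a_j}$, for
$a\in\ZZ_{\ge0}^J$, have pairwise distinct leading monomials. They are therefore
linearly independent, which is (i).

Suppose that (ii) fails. For each of the finitely many flags $E$, choose a vector
$a^E\in\ker A_E$ that is supported on $J$ and has $\sum_j|a^E_j|=1$. Let $\Omega$
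be the nonempty Zariski open set of points $(y,x)$ for which $w=Dy$ has no zero
entry. Given such a point, put $u=\Phi(y,x)$, and take $E$ and $p_i$ from
Lemma~\ref{lem:greedy}. Since $\log|u_j|=\log|w_j|-\langle b_j,\log|x|\rangle$,
the two conditions in \eqref{eq:kernel} give
\[
\big|\langle a^E,\log|u|\rangle\big|
=\Big|\sum_{j=1}^m a^E_j\log|w_j|\Big|
=\Big|\sum_{i=1}^\ell\sum_{j\in P_i}a^E_j\log\frac{|w_j|}{|w_{p_i}|}\Big|
\le\log K.
\]
Hence the image of $(\Phi_j)_{j\in J}\colon\Omega\to\CC^J$ is disjoint from
\[
U=\big\{u\in(\CC^*)^J:\ \big|\langle a^E,\log|u|\rangle\big|>\log K
\text{ for every flag }E\big\}.
\]
The set $U$ is open in the Euclidean topology. It is nonempty, because it contains
$(\exp(tv_j))_{j\in J}$ when $v\in\RR^J$ is orthogonal to no $a^E$ and $t$ is
large. So $U$ meets every nonempty Zariski open subset of $\CC^J$, and the image
contains no such subset. The map is thus not dominant, and (i) fails.
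\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Remark~\ref{rem:coloop}, we may assume that there are no coloops. Each of the
three conditions then says that $\rank A_E=m$ for some flag $E$. For (i) this is
Lemma~\ref{lem:param} together with Theorem~\ref{thm:key} for $J=[m]$. For (ii) it
is Lemma~\ref{lem:circuits}, as $m=\ell+s$. For (iii) it is Lemma~\ref{lem:rank}.
\end{proof}

\begin{example}
The system of \cite[Example~2.12]{CK26} is
\[
u_1+u_4x_1x_2=u_2x_3+u_4x_1x_2+u_5x_2=u_3x_1+u_5x_2=0.
\]
For the flag with blocks $P_1=\{3,5\}$ and $P_2=\{1,2,4\}$, we may take
\[
\Phi=\Big(-y_2,\ -\frac{y_1+y_2}{x_3},\ -\frac{y_1}{x_1},\
\frac{y_2}{x_1x_2},\ \frac{y_1}{x_2}\Big).
\]
The leading monomials $y_2$, $y_2/x_3$, $y_1/x_1$, $y_2/(x_1x_2)$, $y_1/x_2$ have
independent exponents, so the system is generically consistent.

Now replace $x_3$ by $x_1$. Each of the three flags acquires a kernel vector, and
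at $u=\Phi(y,x)\in(\CC^*)^5$ the corresponding monomials are
\[
\frac{u_1u_4}{u_3u_5}=\frac{y_2^2}{y_1^2},\qquad
\frac{u_2}{u_3}=\frac{y_1+y_2}{y_1},\qquad
\frac{u_1u_3u_4}{u_2^2u_5}=\frac{y_2^2}{(y_1+y_2)^2}.
\]
The two largest of $|y_1|$, $|y_2|$, $|y_1+y_2|$ differ by a factor of at most
$2$. So for $u\in(\CC^*)^5$, the new system has no solution unless one of these
three monomials has absolute value in $[1/4,4]$.
\end{example}

\section{The codimension of the set of solvable parameters}\label{sec:4}

In this section, we apply Theorem~\ref{thm:key} to arbitrary subsets
$J\subseteq[m]$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:param}, $Z_F$ is the closure of the image of $\Phi$, so its
dimension is the largest number of algebraically independent functions among
$\Phi_1,\dots,\Phi_m$. By Theorem~\ref{thm:key} and Lemma~\ref{lem:circuits}, this
number is $\max_E\rank A_E=\ell+\iota(F)$. This proves (i).

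The kernel of the coefficient matrix of $F_{(i)}$ is obtained from $\ker C$ by
forgetting the $i$-th coordinate. Hence the parameters for which $F_{(i)}$ has a
solution form the image of $(\Phi_j)_{j\ne i}$. By Lemma~\ref{lem:param} applied
to $F_{(i)}$, this system is generically consistent if and only if those $m-1$
functions are algebraically independent. Such an $i$ exists if and only if
$\dim Z_F\ge m-1$. Since $Z_F\neq\CC^m$ when $F$ is not generically consistent,
this proves (ii).
\end{proof}

\begin{remark}
In \cite{CK26}, Theorem~\ref{thm:B} is stated in a product of projective spaces,
one for each connected component of $M(C)$, under the hypothesis that some point
of this product admits a solution. That hypothesis excludes coloops, since a
coloop is a component by itself and its parameter must vanish. The space $\ker C$
is a direct sum over the components, so the image of $\Phi$ is stable under
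rescaling each of them. Its closure $Z_F$ is irreducible and meets $(\CC^*)^m$.
The codimension is therefore the same in both settings.
\end{remark}

\begin{thebibliography}{FHH+26}

\bibitem[AK06]{AK06}
F.~Ardila and C.~J. Klivans,
\emph{The Bergman complex of a matroid and phylogenetic trees},
J. Combin. Theory Ser. B \textbf{96} (2006), 38--49.

\bibitem[Ber71]{Ber71}
G.~M. Bergman,
\emph{The logarithmic limit-set of an algebraic variety},
Trans. Amer. Math. Soc. \textbf{157} (1971), 459--469.

\bibitem[Ber22]{Ber22}
D.~I. Bernstein,
\emph{Generic symmetry-forced infinitesimal rigidity: translations and rotations},
SIAM J. Appl. Algebra Geom. \textbf{6} (2022); \texttt{arXiv:2003.10529}.

\bibitem[BG84]{BG84}
R.~Bieri and J.~R.~J. Groves,
\emph{The geometry of the set of characters induced by valuations},
J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem[CC07]{CC07}
R.~Curran and E.~Cattani,
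\emph{Restriction of $A$-discriminants and dual defect toric varieties},
J. Symbolic Comput. \textbf{42} (2007), 115--135.

\bibitem[CD22]{CD22}
E.~Cattani and A.~Dickenstein,
\emph{Non-splitting flags, iterated circuits, $\sigma$-matrices and Cayley
configurations},
Vietnam J. Math. \textbf{50} (2022); \texttt{arXiv:2105.00302}.

\bibitem[CK26]{CK26}
C.~Checa and N.~Kaihnsa,
\emph{Combinatorics of degeneracy in vertical systems},
\texttt{arXiv:2610.14803} (2026).

\bibitem[DFS07]{DFS07}
A.~Dickenstein, E.~M. Feichtner and B.~Sturmfels,
\emph{Tropical discriminants},
J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

\bibitem[Dra08]{Dra08}
J.~Draisma,
\emph{A tropical approach to secant dimensions},
J. Pure Appl. Algebra \textbf{212} (2008), 349--363.

\bibitem[Est10]{Est10}
A.~Esterov,
\emph{Newton polyhedra of discriminants of projections},
Discrete Comput. Geom. \textbf{44} (2010), 96--148.

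\bibitem[FHH+26]{FHH26}
E.~Feliu, P.~A. Helminck, O.~Henriksson, Y.~Ren, B.~Schr\"oter and M.~L. Telek,
\emph{Root bounds of vertical systems using tropical geometry},
\texttt{arXiv:2605.07645} (2026).

\bibitem[FHP25]{FHP25}
E.~Feliu, O.~Henriksson and B.~Pascual-Escudero,
\emph{Generic consistency and nondegeneracy of vertically parametrized systems},
J. Algebra \textbf{677} (2025), 630--666.

\bibitem[Kap91]{Kap91}
M.~M. Kapranov,
\emph{A characterization of $A$-discriminantal hypersurfaces in terms of the
logarithmic Gauss map},
Math. Ann. \textbf{290} (1991), 277--285.

\bibitem[Kho16]{Kho16}
A.~Khovanskii,
\emph{Newton polytopes and irreducible components of complete intersections},
Izv. Math. \textbf{80} (2016), 263--284.

\bibitem[Mum99]{Mum99}
D.~Mumford,
\emph{The Red Book of Varieties and Schemes}, 2nd ed.,
Lecture Notes in Math. 1358, Springer, 1999.

\end{thebibliography}

\end{document}
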